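\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
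\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{Span}

\title{Arrow-breaking shifts and Ricci-flat metrics\\ on semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We adapt the arrow-breaking method from nilpotent to semisimple Lie groups.

We prove that for every real semisimple Lie group $G$, compact or not, the power $G^k$ has left-invariant Ricci-flat metrics for all sufficiently large even $k$. No power is needed for $\SL(n,\C)$ with $n\geq3$, nor for the complex simple groups of type $D$ and $E$. The least dimension of a Ricci-flat semisimple Lie group is shown to be six. None of these metrics is flat.
\end{abstract}

\section*{Introduction}
For a left-invariant metric on a Lie group, the equation
\begin{equation}\label{eqn:ricciflat}
\ric=0
\end{equation}
is a system of polynomial equations on the Lie algebra. In Riemannian signature all its solutions are flat, by a theorem of Alekseevskii and Kimel'fel'd~\cite{AK}. In particular, none of them lives on a semisimple group. On a noncompact semisimple group even left-invariant Riemannian Einstein metrics are ruled out, by the work of B\"ohm and Lafuente~\cite{BL}.

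Indefinite solutions abound on nilpotent groups. Conti, del Barco and Rossi~\cite{CBR} obtained them from \emph{arrow-breaking involutions}. These are pairings of the elements of a nice basis, chosen so that two elements related by the Lie bracket are never paired with two elements related in the same way. The Ricci tensor of a nilpotent Lie algebra is a sum of two terms, and each of them then vanishes separately. A development based on gradings and filtrations is given in~\cite{Conti}.

On a semisimple Lie algebra the Ricci tensor has a third term, the Killing form, which is nondegenerate and independent of the metric. Indefinite Einstein metrics on simple groups were studied in~\cite{GLP,DG}, but we know of no published solution of~\eqref{eqn:ricciflat} on a semisimple group. The available results are negative. On $\SL(2,\R)\times\SL(2,\R)$ there are, up to homothety, two left-invariant Einstein metrics that are bi-invariant under a one-parameter subgroup, and neither is Ricci-flat~\cite{CEHL}. The classification on $\SL(2,\R)^k$ is left open in that paper. Boucetta~\cite{Boucetta} has shown that $\SU(2)\times\SU(2)$ has no left-invariant Ricci-flat Lorentzian metric, and conjectures the same for invariant Lorentzian metrics on all homogeneous spaces of compact semisimple groups. Such spaces also appear as factors in the structure theorem of Globke and Nikolayevsky~\cite{GN} for homogeneous Einstein manifolds of finite volume. One is thus led to ask:

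\begin{center}
\emph{which simple Lie groups occur as factors of a semisimple Lie group\\ with a left-invariant Ricci-flat metric?}
\end{center}
We show that all of them do, and that no other type of factor is needed. If $G$ is semisimple, then $G^k$ has a left-invariant Ricci-flat metric of neutral signature for every large even $k$ (Theorem~\ref{thm:powers}). The metrics are explicit, they come in continuous families, and $k$ can be taken to grow linearly with $\dim G$. For compact $G$ we obtain compact, simply connected, homogeneous Ricci-flat manifolds of every Lie type (Corollary~\ref{cor:compact}).

The proof uses the arrow-breaking idea to simplify the Ricci tensor rather than to annihilate it. We couple copies of $\g$ in such a way that different basis directions are sent to different copies. The coupling then drops out of the quadratic terms, and~\eqref{eqn:ricciflat} reduces to a matrix equation that does not depend on $\g$ (Proposition~\ref{prop:reduction}). We solve it with a matrix of order $22$. Without the coupling, the reduction to a matrix equation is familiar from Ledger--Obata spaces~\cite{CNN}. The $2\times2$ blocks of our solution are instances of the elementary dilation of Halmos~\cite{Halmos}.

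The same blocks give much smaller examples in the simply laced case. Every real form of type $A$, $D$ or $E$ is a factor of a Ricci-flat group with two simple factors. Every complex simple group of these types and rank at least two is itself Ricci-flat as a real Lie group (Theorem~\ref{thm:ADE}). In rank one we find a Ricci-flat metric on $\SL(2,\R)\times\SL(2,\R)$, which realizes the least possible dimension (Theorem~\ref{thm:six}). We do not classify the individual groups that admit a solution, and we do not address the Lorentzian case.

\section{The Ricci tensor of a semisimple Lie algebra}
\label{sec:ricci}
In this section we write the Ricci tensor in a form suited to direct sums. A \emph{metric} on a Lie algebra is a nondegenerate symmetric bilinear form of any signature, identified with a left-invariant metric on a corresponding Lie group.

On a unimodular Lie algebra with Killing form $B$ one has (see~\cite{CR}, or~\cite[7.38]{Besse})
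\begin{equation}\label{eqn:ricci}
\ric(x,y)=\frac12\langle dx^\flat,dy^\flat\rangle-\frac12\langle\ad x,\ad y\rangle-\frac12B(x,y).
\end{equation}
Here, if $\{v_i\}$ and $\{v^i\}$ are bases dual to each other with respect to the metric,
\[
\langle dx^\flat,dy^\flat\rangle=\frac12\sum_{i,j}\langle[v_i,v_j],x\rangle\langle[v^i,v^j],y\rangle,\qquad
\langle\ad x,\ad y\rangle=\sum_i\langle[x,v_i],[y,v^i]\rangle.
\]

Let $\g$ be semisimple of dimension $n$ and set $\beta=-B$. Fix a basis $\{e_1,\dots,e_n\}$ with $\beta(e_i,e_j)=\eps_i\delta_{ij}$, $\eps_i=\pm1$, and denote by $\Pi_i$ the $\beta$-orthogonal projection on $\R e_i$. Given endomorphisms $S,T$ of $\g$, define an endomorphism $S\diamond T$ by
\[
\beta((S\diamond T)x,y)=\sum_{i,j}\eps_i\eps_j\,\beta([e_i,e_j],x)\,\beta([Se_i,Te_j],y).
\]
This product is bilinear, commutative and independent of the basis. We write endomorphisms of $\g^m=\g\otimes\R^m$ as matrices of blocks $S_{ab}\in\operatorname{End}\g$, and denote by $M\circ M'$ the entrywise product of two real or complex matrices.

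\begin{lemma}\label{lemma:product}
We have $I\diamond I=I$ and $\Pi_i\diamond\Pi_i=0$. On $\g^m$ we have $(S\diamond T)_{ab}=S_{ab}\diamond T_{ab}$; in particular
\[(S\otimes M)\diamond(T\otimes M')=(S\diamond T)\otimes(M\circ M').\]
\end{lemma}
\begin{proof}
By invariance of $\beta$,
\[\beta((I\diamond I)x,y)=\sum_i\eps_i\beta([x,e_i],[y,e_i])=-B(x,y).\]
The second identity follows from $[e_i,e_i]=0$. For the third, take $x$ in the $b$-th copy of $\g$ and $y$ in the $a$-th. Since distinct copies commute, only the basis vectors of the $b$-th copy contribute to the sum, and only through the components of their images in the $a$-th copy.
\end{proof}

Every metric on $\g$ has the form $\langle x,y\rangle=\beta(qx,y)$, with $q$ invertible and $\beta$-symmetric.

\begin{proposition}\label{prop:ricci}
Set $P=q^{-1}$. Then $4\ric(x,y)=\beta(\E(q)x,y)$, where
\[\E(q)=2I-2\,q\diamond P+q(P\diamond P)q.\]
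\end{proposition}
\begin{proof}
Apply~\eqref{eqn:ricci} with $v_i=e_i$ and $v^i=\eps_iPe_i$. We obtain at once $\langle dx^\flat,dy^\flat\rangle=\frac12\beta((P\diamond P)qx,qy)$. Moreover,
\[
\langle\ad x,\ad y\rangle=\sum_{i,j}\eps_i\eps_j\,\beta([x,e_i],e_j)\,\beta([y,Pe_i],qe_j)=\beta((P\diamond q)x,y).\qedhere
\]
\end{proof}

\begin{remark}\label{remark:complex}
The definition of $\E(q)$ makes sense for a complex linear $q$ on a complex semisimple Lie algebra. It is compatible with complexification and unchanged when $q$ is rescaled. Therefore, if $\E(q)=0$ and a nonzero complex multiple of $\beta(q\,\cdot,\cdot)$ is real on a real form, it restricts to a Ricci-flat metric on that real form.
\end{remark}

The following well-known fact spares us any computation of the full curvature tensor.

\begin{lemma}\label{lemma:nonflat}
No metric on a semisimple Lie algebra $\g\neq0$ is flat.
\end{lemma}
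\begin{proof}
For a flat metric, $x\mapsto\nabla_x$ is a representation of $\g$ on itself. Since the torsion vanishes, the identity map is a cocycle for it. By Whitehead's lemma, there is $v$ such that $\nabla_xv=x$ for all $x$. Then $\ad v=\nabla_v-I$ has trace $-n$, because $\nabla_v$ is skew-symmetric. This contradicts unimodularity.
\end{proof}

\section{Arrow-breaking shifts}
\label{sec:shifts}
In this section we reduce the construction of Ricci-flat metrics on powers of $\g$ to a problem that does not involve $\g$.

Fix a partition of $\{1,\dots,m\}$ into $r$ parts, and let $c(a)\in\{1,\dots,r\}$ be the part containing $a$. For an $m\times m$ matrix $M$, let $[M]$ be its block diagonal part, obtained by replacing $M_{ab}$ with zero whenever $c(a)\neq c(b)$.

Fix also an integer $N\geq n$ coprime with $1,\dots,r-1$. We index the copies of $\g$ in $\g^{mN}$, and the coordinates of $\R^{mN}=\R^m\otimes\R^N$, by pairs $(a,z)$ with $1\leq a\leq m$ and $z\in\Z_N$.

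\begin{definition}\label{def:shift}
For $i=1,\dots,n$, let $U_i$ be the matrix of the permutation $(a,z)\mapsto(a,z+ic(a))$. The \emph{arrow-breaking shift} of an $m\times m$ matrix $M$ is the endomorphism
\[\widetilde M=\sum_{i=1}^n\Pi_i\otimes U_i(M\otimes I)U_i^{-1}\]
of $\g^{mN}$.
\end{definition}

The map $M\mapsto\widetilde M$ is a homomorphism of unital algebras, and it takes symmetric matrices to $\beta$-symmetric endomorphisms.

\begin{proposition}\label{prop:reduction}
Let $q$ be an invertible real symmetric $m\times m$ matrix, and set $P=q^{-1}$. If
\begin{equation}\label{eqn:matrix}
q\,[P\circ P]\,q=2[q\circ P]-2I,
\end{equation}
then $\widetilde q$ defines a Ricci-flat metric on $\g^{mN}$. If $q$ has neutral signature, so does the metric.
\end{proposition}
\begin{proof}
The block of $\widetilde M$ between the copies $(a,z)$ and $(b,z')$ is $M_{ab}\sum_i\Pi_i$, where the sum runs over the indices $i$ such that
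\[z-z'=i\,(c(a)-c(b))\pmod N.\]
If $c(a)=c(b)$, this block is $M_{ab}\delta_{zz'}I$. Otherwise, by the choice of $N$, at most one index $i$ satisfies the condition, and that index does not depend on $M$. The block is then zero or a multiple of $\Pi_i$. Lemma~\ref{lemma:product} now gives
\[\widetilde M\diamond\widetilde{M'}=\widetilde{[M\circ M']}\]
for all $M,M'$. By Proposition~\ref{prop:ricci}, $\E(\widetilde q)$ is the shift of $2I-2[q\circ P]+q[P\circ P]q$, which is zero.

The subspaces $e_i\otimes\R^{mN}$ are mutually orthogonal, and on each of them the metric is congruent to $\eps_i\,q\otimes I$. The last claim follows.
\end{proof}

\begin{example}\label{ex:involution}
Take $m=r=2$ and $q=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The metric $\widetilde q$ pairs the vector $e_i$ of the copy $(1,z)$ with the vector $e_i$ of the copy $(2,z+i)$. Two distinct basis vectors in one copy are always paired with vectors in distinct copies, which commute. This is an arrow-breaking involution in the spirit of~\cite{CBR}, and the first two terms of~\eqref{eqn:ricci} vanish. What is left is $\ric=-\frac12B$. To cancel it, we will need nonzero diagonal blocks.
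\end{example}

\section{Ricci-flat metrics on powers}
\label{sec:powers}
In this section we solve~\eqref{eqn:matrix}. We first choose the diagonal blocks of $q$ and $q^{-1}$, in such a way that $[P\circ P]$ has some negative eigenvalues. We then fill in the remaining entries.

Identify $\R^8$ with the space of functions on $\Z_2^3$, and let $\Gamma$ be the group of characters of $\Z_2^3$, written additively. The characters divided by $\sqrt8$ form an orthonormal basis $\{u_\chi\}_{\chi\in\Gamma}$, and the pointwise product of $u_\chi$ and $u_\psi$ is $u_{\chi+\psi}/\sqrt8$. Hence, if $M,M'$ are diagonal in this basis with eigenvalues $s_\chi,s'_\chi$, then $M\circ M'$ is also diagonal, with eigenvalues
\begin{equation}\label{eqn:convolution}
\frac18\sum_{\psi\in\Gamma}s_\psi s'_{\chi+\psi}.
\end{equation}
Given real numbers $\eta_\chi,\rho_\chi$, we set
\[
\xi_\chi=\rho_\chi\eta_\chi,\quad \kappa_\chi=\rho_\chi\eta_\chi^2,\quad
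R_\chi=\frac18\sum_\psi\eta_\psi\eta_{\chi+\psi},\quad
L_\chi=\frac18\sum_\psi\xi_\psi\eta_{\chi+\psi}.
\]
Write $\Gamma=\Z_2^2\times\Z_2$. We say that $(0,0)$ has \emph{type} $0$ and $(0,1)$ has type $1$. For $\gamma\neq0$, we say that $(\gamma,0)$ has type $2$ and $(\gamma,1)$ has type $3$.

\begin{lemma}\label{lemma:cell}
There exist $\eta_\chi\in\R$ and $\rho_\chi>0$ such that
\begin{equation}\label{eqn:cell}
\rho_\chi R_\chi=2L_\chi-2,\qquad\chi\in\Gamma.
\end{equation}
Moreover, they can be chosen so that $\kappa_\chi<1$ for types $0,1,3$ and $R_\chi<0$ for types $2,3$.
\end{lemma}
\begin{proof}
Equation~\eqref{eqn:cell} can be written as
\[\sum_\psi\eta_\psi\eta_{\chi+\psi}(\rho_\psi+\rho_{\chi+\psi}-\rho_\chi)=16.\]
We let $\eta$ and $\rho$ depend only on the type, which we use as a subscript, and take $\eta_0=0$. For types $1,2,3,0$ respectively, the equation becomes
\begin{align*}
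3\eta_2\eta_3(\rho_2+\rho_3-\rho_1)&=8,\\
\eta_1\eta_3(\rho_1+\rho_3-\rho_2)+\eta_2^2\rho_2+\eta_3^2(2\rho_3-\rho_2)&=8,\\
\eta_1\eta_2(\rho_1+\rho_2-\rho_3)+2\eta_2\eta_3\rho_2&=8,\\
2(\kappa_1+3\kappa_2+3\kappa_3)-\rho_0(\eta_1^2+3\eta_2^2+3\eta_3^2)&=16.
\end{align*}
With $D=5\,400\,000$, set
\[(\eta_1,\eta_2,\eta_3)=(-203,\,20,\,3),\qquad(\rho_1,\rho_2,\rho_3)=\frac1D(127,\,116400,\,123727).\]
The first three equations hold, because each of the numbers
\[
180\cdot240000,\qquad -609\cdot7454+400\cdot116400+9\cdot131054,\qquad 4060\cdot7200+120\cdot116400
\]
equals $43\,200\,000=8D$. Since $\kappa_2>8$, the fourth equation determines a positive $\rho_0$. Finally,
\[\kappa_0=0,\qquad\kappa_1=\frac{5233543}{D}<1,\qquad\kappa_3=\frac{1113543}{D}<1,\]
and
\[4R_2=\eta_1\eta_3+\eta_2^2+\eta_3^2=-200,\qquad 4R_3=\eta_1\eta_2+2\eta_2\eta_3=-3940.\qedhere\]
\end{proof}

When $\kappa_\chi<1$, the numbers $\xi_\chi$ and $\eta_\chi$ are diagonal entries of a real traceless symmetric $2\times2$ matrix and of its inverse. For type $2$ this fails, and we need a larger block. This is where the sign of $R_\chi$ is used.

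\begin{lemma}\label{lemma:block}
Let $\RR=\diag(R,R,R',R')$ with $R<0<R'$. Let $\mu>0$ and $\xi,\xi'\in\R$. For every large $t$ there is a real symmetric matrix $q_t$ of signature $(2,2)$, with diagonal $(\xi,-\xi,\xi',-\xi')$, such that
\[q_t\RR q_t=\mu^2\RR^{-1}.\]
Furthermore, $\det q_t$ is constant and $\tr q_t^2$ is strictly increasing in $t$.
\end{lemma}
\begin{proof}
Let $t>\max\{\mu,|\xi R|,|\xi'R'|\}$. Choose traceless symmetric $2\times2$ matrices $S,S'$ with eigenvalues $\pm t$ and first diagonal entries $\xi|R|$ and $\xi'R'$. There is an orthogonal matrix $O$ such that $SO=OS'$. Put $\tau=\sqrt{t^2-\mu^2}$ and
\[
\hat S=\begin{pmatrix}S&\tau O\\ \tau O^T&S'\end{pmatrix},\qquad
J=\begin{pmatrix}-I&0\\0&I\end{pmatrix},\qquad
q_t=|\RR|^{-1/2}\hat S\,|\RR|^{-1/2}.
\]
Multiplying out gives $\hat SJ\hat S=\mu^2J$, which is the required equation. The eigenvalues of $\hat S$ are $\pm t\pm\tau$. Hence its signature is $(2,2)$ and its determinant is $\mu^4$. Finally,
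\[\tr q_t^2=\frac{2t^2}{R^2}+\frac{2t^2}{R'^2}+\frac{4\tau^2}{|RR'|}.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:solution}
For $m=22$ and $m=24$ there are a partition of $\{1,\dots,m\}$ into four parts and a one-parameter family of solutions of~\eqref{eqn:matrix} of neutral signature. Along this family $\det q$ is constant and $\tr q^2$ is strictly increasing.
\end{proposition}
\begin{proof}
Take $\eta_\chi,\rho_\chi$ as in Lemma~\ref{lemma:cell}. Let $\Lambda\subset\Gamma$ consist of the three characters of type $2$ and, if $m=24$, one character of type $3$. Then $m=16+2|\Lambda|$. The partition is given by
\[\R^m=V^+\oplus V^-\oplus W^+\oplus W^-,\qquad V^\pm=\R^8,\quad W^\pm=\R^{\Lambda}.\]
On $V^\pm$ we use the basis $\{u_\chi^\pm\}$, and on $W^\pm$ the coordinate basis $\{f_\chi^\pm\}_{\chi\in\Lambda}$. We define $q$ as an orthogonal sum of blocks, one for each $\chi\in\Gamma$.

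If $\chi\notin\Lambda$, then $\xi_\chi^2=\kappa_\chi\rho_\chi<\rho_\chi$. On $\Span\{u_\chi^+,u_\chi^-\}$ we take
\[
q=\begin{pmatrix}\xi_\chi&\sqrt{\rho_\chi-\xi_\chi^2}\\ \sqrt{\rho_\chi-\xi_\chi^2}&-\xi_\chi\end{pmatrix}.
\]
This block has signature $(1,1)$ and square $\rho_\chi I$, so its inverse has diagonal $(\eta_\chi,-\eta_\chi)$.

If $\chi\in\Lambda$, then $R_\chi<0$. Set
\[\mu_\chi^2=\rho_\chi R_\chi^2,\qquad\eta'_\chi=\mu_\chi/\sqrt2,\qquad\xi'_\chi=2/\eta'_\chi,\qquad R'_\chi=(\eta'_\chi)^2.\]
On $\Span\{u_\chi^+,u_\chi^-,f_\chi^+,f_\chi^-\}$ we take the matrix $q_t$ of Lemma~\ref{lemma:block} associated to these data. Its inverse is $\mu_\chi^{-2}\RR q_t\RR$, whose diagonal is $(\eta_\chi,-\eta_\chi,\eta'_\chi,-\eta'_\chi)$.

Each block contains at most one basis vector from each part. Therefore $[q]$ and $[P]$ are diagonal in the chosen basis. By~\eqref{eqn:convolution}, so are $[q\circ P]$ and $[P\circ P]$. The eigenvalues are
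\[
\begin{array}{c|cccc}
 &[q]&[P]&[q\circ P]&[P\circ P]\\ \hline
u_\chi^\pm&\pm\xi_\chi&\pm\eta_\chi&L_\chi&R_\chi\\
f_\chi^\pm&\pm\xi'_\chi&\pm\eta'_\chi&2&R'_\chi
\end{array}
\]
We can now compute $q[P\circ P]q$ one block at a time. On a block of order two it equals $\rho_\chi R_\chi I$. On a block of order four it equals
\[\mu_\chi^2\RR^{-1}=\diag(\rho_\chi R_\chi,\rho_\chi R_\chi,2,2).\]
By~\eqref{eqn:cell}, in both cases it coincides with $2[q\circ P]-2I$. The remaining claims follow from Lemma~\ref{lemma:block}.
\end{proof}

\begin{theorem}\label{thm:powers}
Let $G$ be a real semisimple Lie group of dimension $n>0$.
\begin{enumerate}
\item Let $N\geq n$ be coprime with $6$, and let $k=22N$ or $k=24N$. Then $G^k$ has a one-parameter family of left-invariant Ricci-flat metrics of neutral signature, no two of which are related by an automorphism and a rescaling.
\item For every sufficiently large even $k$, the group $G^k$ has a left-invariant Ricci-flat metric of neutral signature.
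\end{enumerate}
None of these metrics is flat.
\end{theorem}
\begin{proof}
The metrics in the first part are given by Propositions~\ref{prop:reduction} and~\ref{prop:solution}. Automorphisms preserve $\beta$, so they act on $\widetilde q$ by conjugation. Hence
\[\frac{\tr\widetilde q^{\,2}}{|\det\widetilde q|^{2/(nmN)}}=nN\,\frac{\tr q^2}{|\det q|^{2/m}}\]
is invariant under automorphisms and rescalings. This quantity is strictly increasing along the family.

Taking products, we see that the exponents $k$ for which a neutral Ricci-flat metric exists form a semigroup. It contains $22N$ and $24N$ for every large prime $N$, and these numbers have greatest common divisor $2$. It therefore contains all large even integers. The last claim is Lemma~\ref{lemma:nonflat}.
\end{proof}

Compact homogeneous pseudoriemannian manifolds are geodesically complete~\cite{Marsden}, so we obtain:

\begin{corollary}\label{cor:compact}
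Let $G$ be a nontrivial compact simply connected Lie group. For every large even $k$, the compact simply connected manifold $G^k$ carries a homogeneous, geodesically complete, nonflat Ricci-flat metric.
\end{corollary}

For instance, the first part of Theorem~\ref{thm:powers} with $G=\SU(2)$ and $N=5$ gives such metrics on $(S^3)^{110}$. We have made no attempt to minimize the exponent.

\section{Simply laced Lie algebras}
\label{sec:ADE}
In this section we show that two simple factors suffice when all roots have the same length. We again use traceless $2\times2$ blocks. Now the terms that the shift would remove are present, and we make them cancel among themselves.

Let $\g$ be a complex simple Lie algebra of type $A$, $D$ or $E$, with Coxeter number $h$ and Chevalley basis $\{x_\alpha,H_\alpha\}$. For a positive root $\alpha$, set
\[k_\alpha=x_\alpha-x_{-\alpha},\qquad p_\alpha=i(x_\alpha+x_{-\alpha}).\]
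The compact real form splits orthogonally as $\gu=\gk\oplus\gp\oplus\ga$, where the summands are spanned by the $k_\alpha$, the $p_\alpha$ and the $iH_\alpha$ respectively. The Chevalley involution $\theta$ acts as the identity on $\gk$ and as minus the identity on $\gp\oplus\ga$. Denote by $\Pi_\gk,\Pi_\gp,\Pi_\ga$ the three projections, and put $w=(h-2)/4$.

\begin{lemma}\label{lemma:table}
The projections satisfy $\Pi_\ga\diamond\Pi_\ga=0$ and
\begin{align*}
\Pi_\gk\diamond\Pi_\gk=\Pi_\gp\diamond\Pi_\gp&=\frac{2w}h\Pi_\gk,&
\Pi_\gk\diamond\Pi_\gp&=\frac{2w}h\Pi_\gp+\frac12\Pi_\ga,\\
\Pi_\ga\diamond\Pi_\gk&=\frac1h\Pi_\gp,&
\Pi_\ga\diamond\Pi_\gp&=\frac1h\Pi_\gk.
\end{align*}
\end{lemma}
\begin{proof}
For orthogonal projections $\Pi,\Pi'$ of $\gu$, the bilinear form associated to $\Pi\diamond\Pi'$ is
\[\sum\beta([e,e'],\cdot)\,\beta([e,e'],\cdot),\]
where $e$ and $e'$ run over orthonormal bases of the two images.

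Exactly $4h-6$ roots are not orthogonal to a given root~\cite[Ch.~VI, \S1.11]{Bourbaki}. It follows that $iH_\alpha$, $k_\alpha$ and $p_\alpha$ have squared norm $4h$, and that roots have squared norm $1/h$. It also follows that each positive root $\gamma$ can be written as $\pm\alpha\pm\alpha'$ for exactly $h-2$ unordered pairs of positive roots. For such a pair,
\[[k_\alpha,k_{\alpha'}]=\pm k_\gamma,\qquad[p_\alpha,p_{\alpha'}]=\pm k_\gamma,\qquad[k_\alpha,p_{\alpha'}]=\pm p_\gamma,\]
whereas these brackets vanish for orthogonal roots. After normalization, each of the $2(h-2)$ ordered pairs contributes $1/(4h)$, for a total of $2w/h$.

The remaining brackets are
\[[iH,k_\alpha]=\alpha(H)p_\alpha,\qquad[iH,p_\alpha]=-\alpha(H)k_\alpha,\qquad[k_\alpha,p_\alpha]=2iH_\alpha.\]
The first two give the products with $\Pi_\ga$. The last one is the only source of a component on $\ga$, so that component is determined by $I\diamond I=I$.
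\end{proof}

On $\g\oplus\g=\g\otimes\C^2$ we consider
\begin{equation}\label{eqn:ansatz}
q=\sum_{j\in\{\gk,\gp,\ga\}}\Pi_j\otimes\rho_jP_j,\qquad
P_j=\begin{pmatrix}\eta_j&\gamma_j\\ \gamma_j&-\eta_j\end{pmatrix},\qquad
\rho_j(\eta_j^2+\gamma_j^2)=1,
\end{equation}
with $\eta_\gk=\rho_\gk=1$ and $\gamma_\gk=0$. Notice that $q^{-1}=\sum_j\Pi_j\otimes P_j$.

\begin{proposition}\label{prop:system}
The endomorphism~\eqref{eqn:ansatz} satisfies $\E(q)=0$ provided that
\begin{align}
\eta_\gp(1+\rho_\gp-\rho_\ga)&=2,\label{eqn:a}\\
\eta_\ga(1+\rho_\ga-\rho_\gp)+2w\eta_\gp&=2+4w,\label{eqn:p}\\
\eta_\ga\eta_\gp(\rho_\ga+\rho_\gp-1)+w\eta_\gp^2(2\rho_\gp-1)&=2+3w,\label{eqn:k}\\
\gamma_\ga(1+\rho_\gp+\rho_\ga)+w\gamma_\gp(1+2\rho_\gp)&=0.\label{eqn:cross}
\end{align}
\end{proposition}
\begin{proof}
Write $\Pi_j\diamond\Pi_l=\sum_sc^s_{jl}\Pi_s$ and $q_s=\rho_sP_s$. By Lemma~\ref{lemma:product}, the coefficient of $\Pi_s$ in $\E(q)$ is
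\[2I-\sum_{j,l}c^s_{jl}\bigl((\rho_j+\rho_l)P_j\circ P_l-q_s(P_j\circ P_l)q_s\bigr).\]
With $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, we have
\[P_j\circ P_l=\eta_j\eta_lI+\gamma_j\gamma_l\sigma,\qquad q_s^2=\rho_sI,\qquad q_\gk\sigma q_\gk=-\sigma.\]
For $s=\ga$ and $s=\gp$, Lemma~\ref{lemma:table} shows that one of $j,l$ is always $\gk$, so $\sigma$ does not appear. The coefficient is then scalar, and it vanishes by~\eqref{eqn:a} and~\eqref{eqn:p} respectively, since $h=2+4w$. For $s=\gk$, the scalar part vanishes by~\eqref{eqn:k}. The coefficient of $\sigma$ is $-2\gamma_\gp/h$ times the left-hand side of~\eqref{eqn:cross}.
\end{proof}

\begin{lemma}\label{lemma:root}
If $w>0$, equations \eqref{eqn:ansatz}--\eqref{eqn:cross} have a solution with all $\eta_j,\rho_j$ real and $\gamma_\gp,\gamma_\ga$ purely imaginary.
\end{lemma}
\begin{proof}
For $z\in(-1,0)$, set
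\[b=1+z,\qquad X=1+2z+\frac{wz^3}{2(1+w)},\qquad Y=X+z^2-1,\]
and
\[\eta_\gp=b,\qquad\eta_\ga=\frac{b(1+w-wz)}z,\qquad\rho_\gp=\frac X{b^2},\qquad\rho_\ga=\frac Y{b^2}.\]
Then
\[1+\rho_\gp-\rho_\ga=\frac2b,\qquad1+\rho_\ga-\rho_\gp=\frac{2z}b,\qquad\rho_\ga+\rho_\gp-1=\frac{2(X-b)}{b^2}.\]
The first two identities give~\eqref{eqn:a} and~\eqref{eqn:p}. By the third, the left-hand side of~\eqref{eqn:k} equals
\[\frac{2(1+w)(X-b)}z+w(1-z^2)=2+3w.\]

The function $X$ is increasing, with $X(-1)<-1$ and $X(0)=1$. Let $z_0\in(-1,0)$ be its zero. On $[-1,z_0)$ both $X$ and $Y$ are negative. For $z\in(-1,z_0)$, the condition $\gamma_j^2=1/\rho_j-\eta_j^2$ therefore gives purely imaginary $\gamma_\gp$ and $\gamma_\ga$, each determined up to sign. The signs can be chosen so that~\eqref{eqn:cross} holds if and only if $F(z)=0$, where
\[F(z)=\left(\frac1Y-\frac{(1+w-wz)^2}{z^2}\right)(b^2+X+Y)^2-w^2\,\frac{1-X}X\,(b^2+2X)^2.\]
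The function $F$ is continuous on $[-1,z_0)$. At $z=-1$ we have $b=0$ and $Y=X<-1$, so
\[F(-1)=4X\Bigl(1-w^2-X\bigl((1+2w)^2-w^2\bigr)\Bigr)<0.\]
As $z$ increases to $z_0$, the first term of $F$ stays bounded, while the second, taken with its sign, tends to $+\infty$. Hence $F$ has a zero in $(-1,z_0)$.
\end{proof}

\begin{theorem}\label{thm:ADE}
Let $\g$ be a complex simple Lie algebra of type $A$, $D$ or $E$ and rank at least two.
\begin{enumerate}
\item As a real Lie algebra, $\g$ has a nonflat Ricci-flat metric.
\item For every real form $\g_0$ of $\g$ there is a real form $\g_1$ such that $\g_0\oplus\g_1$ has a nonflat Ricci-flat metric.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $h>2$, so Lemma~\ref{lemma:root} gives $q$ with $\E(q)=0$. By Remark~\ref{remark:complex} and Lemma~\ref{lemma:nonflat}, it suffices to show that a multiple of $\beta(q\,\cdot,\cdot)$ is real on the relevant real forms of $\g\oplus\g$. We let $e$ run over an orthonormal basis of $\gu$ adapted to $\gk\oplus\gp\oplus\ga$, and denote by $j$ the summand containing $e$. The subspaces $e\otimes\C^2$ are mutually orthogonal for $\beta(q\,\cdot,\cdot)$.

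The vectors $(e,e)$ and $(ie,-ie)$ span a real form isomorphic to the real Lie algebra underlying $\g$. The Gram matrix of each such pair is
\[2\rho_j\begin{pmatrix}\gamma_j&i\eta_j\\ i\eta_j&\gamma_j\end{pmatrix},\]
which is purely imaginary. This proves the first part.

Given an automorphism $\omega$ of $\gu$ with $\omega^2=1$, let $\gu_\omega=\ker(\omega-1)\oplus i\ker(\omega+1)$. Every real form of $\g$ is isomorphic to some $\gu_\omega$, where $\omega$ is the composition of a diagram automorphism with an automorphism that multiplies each pair of Chevalley generators $x_{\pm\alpha}$ by a sign~\cite[Ch.~X, \S5]{Helgason}. Such an $\omega$ commutes with $\theta$ and preserves $\ga$, hence also $\gk$ and $\gp$. We may thus assume that each $e$ is an eigenvector of $\omega$.

The real form $\gu_\omega\oplus\gu_{\omega\theta}$ is spanned by vectors $(\lambda e,0)$ and $(0,\lambda'e)$ with $\lambda,\lambda'\in\{1,i\}$. The Gram matrix of each such pair is
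\begin{equation}\label{eqn:gram}
\rho_j\begin{pmatrix}\lambda^2\eta_j&\lambda\lambda'\gamma_j\\ \lambda\lambda'\gamma_j&-\lambda'^2\eta_j\end{pmatrix}.
\end{equation}
On $\gk$ we have $\gamma_\gk=0$, and on $\gp\oplus\ga$ we have $\lambda\lambda'=i$. So this matrix is always real.
\end{proof}

\begin{remark}
A left-invariant metric on $G$ descends to the quotient by any discrete subgroup acting on the left. Since connected semisimple groups have cocompact lattices~\cite{Borel}, Theorems~\ref{thm:powers} and~\ref{thm:ADE} also give compact locally homogeneous Ricci-flat manifolds. Among them are the compact quotients of $\SL(n,\C)$ for $n\geq3$.
\end{remark}

\section{Low-dimensional Ricci-flat metrics}
\label{sec:low}
Lemma~\ref{lemma:table} and Proposition~\ref{prop:system} also hold for $\g=\mathfrak{sl}(2,\C)$, where $w=0$. In this case the system has a solution in closed form.

\begin{theorem}\label{thm:six}
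The groups $\SL(2,\R)\times\SL(2,\R)$ and $\SU(2)\times\SL(2,\R)$ have left-invariant nonflat Ricci-flat metrics of signature $(4,2)$. No nontrivial semisimple Lie group of smaller dimension has a left-invariant Ricci-flat metric.
\end{theorem}
\begin{proof}
Let $\phi=(1+\sqrt5)/2$, and set
\[
\eta_\gp=\rho_\gp=\frac1\phi,\qquad\eta_\ga=\rho_\ga=-\phi,\qquad\gamma_\gp=\sqrt{2/\phi},\qquad\gamma_\ga=i\sqrt{2\phi}.
\]
Using $\phi^2=\phi+1$, we find $\rho_j(\eta_j^2+\gamma_j^2)=1$ and
\[1+\rho_\gp+\rho_\ga=0,\qquad\rho_\gp\rho_\ga=-1.\]
The first of these identities is~\eqref{eqn:cross}. It also shows that the left-hand sides of \eqref{eqn:a}, \eqref{eqn:p} and~\eqref{eqn:k} all equal $-2\rho_\gp\rho_\ga=2$. Hence $\E(q)=0$.

The summands $\gk,\gp,\ga$ are lines, and each of
\[\gs_\gk=\gk\oplus i\gp\oplus i\ga,\qquad\gs_\gp=i\gk\oplus\gp\oplus i\ga,\qquad\gs_\ga=i\gk\oplus i\gp\oplus\ga\]
is isomorphic to $\mathfrak{sl}(2,\R)$. Consider the real forms $\gs_\gk\oplus\gs_\ga$ and $\gu\oplus\gs_\gp$. For both, $\lambda\lambda'$ is real on $\gp$ and imaginary on $\ga$, so the matrices~\eqref{eqn:gram} are real. On $\gk$ we obtain the identity matrix. On $\gp$ and $\ga$ the determinants are $-\rho_\gp$ and $\rho_\ga$, which are negative. The signature is therefore $(4,2)$, and the metrics are not flat by Lemma~\ref{lemma:nonflat}.

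A nonzero semisimple Lie algebra of dimension less than six has dimension three. In that dimension Ricci-flat metrics are flat, which Lemma~\ref{lemma:nonflat} excludes.
\end{proof}

\begin{remark}
The two Einstein metrics on $\SL(2,\R)\times\SL(2,\R)$ found in~\cite{CEHL} have nonzero Einstein constant. Theorem~\ref{thm:six} gives a third one, so bi-invariance under a one-parameter subgroup cannot be dropped from that classification.
\end{remark}

\begin{remark}
All the groups obtained in this paper have even dimension. Our methods do not decide whether $G^k$ is Ricci-flat for every large odd $k$. They also do not cover the single groups $\SL(2,\C)$ and $\SU(2)\times\SU(2)$, or the complex simple groups with two root lengths, although Theorem~\ref{thm:powers} applies to suitable powers of each of them.
\end{remark}

\end{document}
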